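\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Liouville's theorem for Banach spaces and Hilbert $C^*$-modules]{Liouville's theorem for conformal mappings on Banach spaces and on Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that non-linear conformal mappings characterize Hilbert spaces. Let $f$ be a local homeomorphism from a domain in a real Banach space $X$ to a Banach space, and suppose that $\lambda(x)=\lim_{y\to x}\|f(y)-f(x)\|/\|y-x\|$ exists, is positive and is pointwise H\"older continuous. Unless $X$ is a Hilbert space, $f$ is an affine similarity. No assumption is made on the dimension of $X$, on its norm, or on the differentiability of $f$. For Fr\'echet differentiable mappings on Hilbert $C^*$-modules the same conclusion holds without any continuity assumption on $\lambda$. In particular, on a Hilbert $C^*$-module which is not a Hilbert space, a mapping with bijective conformal or $C^*$-conformal derivatives is a translate of a positive multiple of a real-linear isometry.
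\end{abstract}
\maketitle

On a Hilbert space the linear conformal mappings are the multiples of isometries. There are non-linear conformal mappings as well, such as the inversion $x\mapsto x/\|x\|^2$. Liouville's theorem says that in dimension at least three all of them are composed of similarities and inversions. R.~Nevanlinna proved it for $C^4$-mappings on arbitrary Hilbert spaces, \cite{Ne}.

Beyond Hilbert spaces the linear theory is well understood. M.~Frank, A.~S.~Mishchenko and A.~A.~Pavlov showed that bounded conformal and $C^*$-conformal module maps on Hilbert $C^*$-modules are positive multiples of isometries, whereas orthogonality-preserving ones multiply the inner product by a central multiplier, \cite{FMP}; see \cite{LNW} for the latter result without boundedness. By theorems of A.~Koldobsky \cite{Ko} and of A.~Blanco and A.~Turn\v{s}ek \cite{BT}, the linear maps of normed spaces which preserve James--Birkhoff orthogonality are multiples of isometries, too. These results describe the possible \emph{derivatives} of a conformal mapping. Our aim is to determine the mappings themselves.

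The closest earlier work concerns finite dimensions. V.~S.~Matveev and M.~Troyanov proved that conformal diffeomorphisms between domains of non-Euclidean Minkowski spaces are similarities, which answered a question of M.~Matsumoto, \cite[Thm.~4.1]{MT}, cf.~\cite[Rem.~7]{MRTZ}. They attach a scalar product to the norm by integration over the unit ball and then apply the Euclidean theory. In infinite dimensions there is no such integral, and usually there is no equivalent scalar product at all. For general Banach spaces the case of a constant conformal factor is the local form of the Mazur--Ulam theorem, cf.~F.~John \cite{Jo}.

Throughout, $X$ and $Y$ are non-zero Banach spaces, regarded as real spaces, and $G\subseteq X$ is a domain, i.e.~a non-empty connected open set. We call $X$ a Hilbert space if its given norm comes from a scalar product. A \emph{linear similarity} is a positive multiple of a surjective real-linear isometry. A mapping $f:G\to Y$ is \emph{conformal} if it is a local homeomorphism (in particular, open) and if the \emph{conformal factor}
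\[
 \lambda(x)=\lim_{y\to x}\frac{\|f(y)-f(x)\|}{\|y-x\|}
\]
exists in $(0,\infty)$ for every $x\in G$. The factor is \emph{pointwise H\"older} if for every $x$ there is some $\alpha>0$ with $\lambda(y)-\lambda(x)=O(\|y-x\|^\alpha)$ as $y\to x$.

The paper is arranged as follows. In the first section we prove that a conformal vector field with non-constant factor exists only on a Hilbert space. The second section contains the main result, Theorem \ref{main}: on every other Banach space, conformal mappings with pointwise H\"older factor are affine. In the last section we dispense with the H\"older condition for differentiable mappings on Hilbert $C^*$-modules, see Theorem \ref{modules}. Whether it can be dropped for all Banach spaces remains open.

We write $B(x,r)$ for open balls, $B_r=B(0,r)$, and
\[
 \Delta_h^2f(x)=f(x+h)+f(x-h)-2f(x).
\]
Differentiable always means Fr\'echet differentiable over $\mathbb R$. For ultrapowers we refer to \cite{He}, for $M$-projections to \cite{HWW}, and for Hilbert $C^*$-modules and their linking algebras to \cite[Ch.~8]{BL}.

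\section{Almost isometric mappings and conformal vector fields}

Almost isometric open mappings almost preserve midpoints. Estimates of this kind are due to John \cite{Jo} and J.~Gevirtz \cite{Ge}, and with a linear error term to I.~A.~Vestfrid \cite{Ve}. We need the linear error term, and we include a short proof based on the reflection argument of A.~Vogt and J.~V\"ais\"al\"a, cf.~\cite{Va}.

\begin{lemma}\label{mid}
Let $0<\delta\le 1/10$ and $h\neq0$. Suppose that $f$ maps $B(x,10\|h\|)$ onto an open subset of $Y$ and satisfies
\[
 e^{-\delta}\|y-z\|\le\|f(y)-f(z)\|\le e^{\delta}\|y-z\|
\]
there. Then $\|\Delta_h^2f(x)\|\le 50\,\delta\|h\|$.
\end{lemma}

\begin{proof}
We may assume $x=0$, $f(0)=0$ and $\|h\|=1$. The range of $f$ meets the ball $B(0,10e^{-\delta})$ of $Y$ in an open set, which is relatively closed since $X$ is complete. So the range contains this ball. As $6e^\delta<10e^{-\delta}$, the mapping
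\[
 T(y)=-f^{-1}\bigl(f(h)+f(-h)-f(y)\bigr)
\]
is defined on $B_4$. It changes distances by factors between $e^{-2\delta}$ and $e^{2\delta}$, it fixes $h$, and $T(-T(y))=-y$ if $y,T(y)\in B_4$.

Let $N$ be a power of two with $1/4<N\delta\le1/2$. By induction the points $y_n=T^n(0)$ are defined for $0\le n\le N$ and satisfy $\|y_n-h\|\le e^{2n\delta}\le e$, so they lie in $B_4$. Put $y_{-n}=-y_n$. Then $T(y_n)=y_{n+1}$ for $-N\le n<N$. Hence, for $0<2n\le N$,
\[
 \|y_{2n}\|=\|T^n(y_n)-T^n(y_{-n})\|\ge 2e^{-2n\delta}\|y_n\|.
\]
Taking $n=1,2,4,\dots,N/2$ we get $4\ge\|y_N\|\ge Ne^{-1}\|y_1\|$. Finally,
$\|f(h)+f(-h)\|=\|f(-y_1)\|\le 16e^{1+\delta}\delta\le50\delta$.
\end{proof}

The second tool is a classical fact on second differences.

\begin{lemma}\label{zyg}
Let $0<\alpha\le1$ and let $g:B_6\to Y$ be a Lipschitz mapping with $\|\Delta_h^2g(x)\|\le\kappa\|h\|^{1+\alpha}$ whenever $x\pm h\in B_6$. Then $g$ is differentiable, and
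\[
 \|Dg(x)-Dg(y)\|\le C_\alpha\kappa\|x-y\|^\alpha,\qquad x,y\in B_2,
\]
where $C_\alpha$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
The $n$-th and the $(n+1)$-st term of the sequence $2^n(g(x+2^{-n}h)-g(x))$ differ by at most $2^{-n\alpha}\kappa\|h\|^{1+\alpha}$ as soon as they are defined. So the sequence has a limit $T_xh$, and
\[
 \|g(x+h)-g(x)-T_xh\|\le(1-2^{-\alpha})^{-1}\kappa\|h\|^{1+\alpha}
\]
for $x,x+h\in B_6$. The hypothesis also gives $T_xh+T_xk=2T_x((h+k)/2)$. Since $T_x$ is Lipschitz and $T_x0=0$, it is linear, and $T_x=Dg(x)$. For $x,y\in B_2$ and $\|k\|=\|x-y\|$ apply the displayed estimate to the three pairs of points $(x,y)$, $(y,y+k)$, $(x,y+k)$. This yields $\|(T_x-T_y)k\|\le C_\alpha\kappa\|k\|^{1+\alpha}$.
\end{proof}

Denote by $\mathfrak c(X)$ the set of all bounded linear operators $L$ on $X$ for which there is a real number $\chi(L)$ with
\[
 \|e^{tL}y\|=e^{t\chi(L)}\|y\|,\qquad t\in\mathbb R,\ y\in X.
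\]
By the Lie product formula $\mathfrak c(X)$ is a linear space and $\chi$ is linear. Moreover, $|\chi(L)|\le\|L\|$ and $\mathfrak c(X)$ is norm-closed. Let $y^*$ be a norming functional of $y$, i.e.~$\|y^*\|=1$ and $y^*(y)=\|y\|$. Then $y^*(e^{tL}y)\le e^{t\chi(L)}\|y\|$ with equality at $t=0$, so
\begin{equation}\label{numrange}
 y^*(Ly)=\chi(L)\|y\|.
\end{equation}
A \emph{conformal vector field} on a ball of $X$ is a $C^1$-mapping $v$ into $X$ with $Dv(x)\in\mathfrak c(X)$ for all $x$. Its \emph{factor} is the function $x\mapsto\chi(Dv(x))$. We begin with quadratic fields, i.e.~with the first prolongation of $\mathfrak c(X)$. The scalar product will be extracted from the field itself.

\begin{proposition}\label{quad}
Let $\Gamma:X\times X\to X$ be a bounded symmetric bilinear map such that $L_h=\Gamma(h,\cdot)$ belongs to $\mathfrak c(X)$ for every $h$. If the functional $\varphi(h)=\chi(L_h)$ is non-zero, then $X$ is a Hilbert space.
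\end{proposition}

\begin{proof}
Normalize $\|\varphi\|=1$. The hypothesis passes to an ultrapower $Z$ of $X$ along a free ultrafilter on $\mathbb N$, and we keep the notation there. It suffices to prove that $Z$ is a Hilbert space. There is $a\in Z$ with $\|a\|=\varphi(a)=1$. The kernel $W$ of $\varphi$ in $Z$ is the ultrapower of the kernel $W_0$ of $\varphi$ in $X$. Define a symmetric form by $b(h,k)=\varphi(\Gamma(h,k))$.

First, we compute the derivative of the norm. If $\varphi(x)>0$, then $L_x$ has the inverse $\int_0^\infty e^{-tL_x}dt$. For a norming functional $x^*$ of $x$, the symmetry of $\Gamma$ and (\ref{numrange}) give
\[
 x^*(L_xh)=x^*(L_hx)=\varphi(h)\|x\|.
\]
So $x^*=\|x\|\,\varphi\circ L_x^{-1}$ is unique and depends continuously on $x$. Therefore $N(x)=\log\|x\|$ is differentiable on the half-space $\{\varphi>0\}$ with
\begin{equation}\label{dn}
 DN(x)=\varphi\circ L_x^{-1},
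\end{equation}
and hence it is of class $C^\infty$ there. Since $\varphi$ norms $a$, we have $\varphi\circ L_a=\varphi$, i.e.~$b(a,\cdot)=\varphi$.

The form $b$ is non-degenerate. Indeed, if $b(h,\cdot)=0$, then $\varphi(h)=b(h,a)=0$ and $\varphi\circ L_{a+th}=\varphi$ for all real $t$. By (\ref{dn}) the norm is constant on the line $a+\mathbb Rh$, so $h=0$.

Secondly, we show that $K=L_a-{\rm id}$ vanishes. Differentiation of (\ref{dn}) gives
\[
 D^2N(a)(h,k)=-b(h,L_a^{-1}k).
\]
This form is symmetric, so $L_a^{-1}$, $L_a$ and $K$ are symmetric with respect to $b$. In particular, $b(Ka,k)=\varphi(Kk)=0$ for all $k$, whence $Ka=0$. Thus the isometries $e^{tK}$ fix $a$ and preserve $D^2N(a)$. Differentiating in $t$ we obtain
\[
 0=b(Kh,L_a^{-1}k)+b(h,L_a^{-1}Kk)=2b(Kh,L_a^{-1}k).
\]
Consequently, $K=0$.

Thirdly, consider $g=-b$ on $W$. For $h\in W$ we have $\|a+th\|\ge\varphi(a+th)=1$, so $g(h,h)=D^2N(a)(h,h)\ge0$. Since $b(a,W)=0$, the form $g$ is non-degenerate, and hence positive definite. It follows that $g(h,h)\ge c\|h\|^2$ on $W_0$, and thus on $W$, for some $c>0$. For otherwise a sequence of unit vectors of $W_0$ would define an isotropic unit vector of $W$.

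Finally, put $\tau(h,k,l)=-b(\Gamma(h,k),l)$. Differentiating (\ref{dn}) twice and using $L_a={\rm id}$ we find
\[
 D^3N(a)(h,l,k)=b(h,\Gamma(l,k))+b(l,\Gamma(h,k)).
\]
The left side and the first summand are symmetric in $k,l$. So $\tau$ is symmetric in all three variables. The cubic form $\tau(h,h,h)$ attains its supremum $\mu$ on the $g$-unit sphere of $W$, namely at the class $h$ of a maximizing sequence from $W_0$; such a sequence is bounded by the preceding paragraph. At this point $\tau(h,h,l)=\mu g(h,l)$ for all $l\in W$. Together with $\varphi(\Gamma(h,h))=-1$ this means
\[
 L_ha=h,\qquad L_hh=-a+\mu h.
\]
On the plane spanned by $a$ and $h$ the operators $e^{tL_h}$ have determinant $e^{t\mu}$. They are isometries because $\varphi(h)=0$, so $\mu=0$. Being odd, the cubic form vanishes on $W$, and so does $\tau$ by polarization.

Thus $L_ha=h$ and $L_hh=-a$ for \emph{every} $h\in W$ with $g(h,h)=1$. We conclude that
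\[
 \|a\cos t+h\sin t\|=\|e^{tL_h}a\|=1.
\]
In other words, $\|sa+w\|^2=s^2+g(w,w)$ for $s\in\mathbb R$, $w\in W$. (For $W=0$ there is nothing to prove.)
\end{proof}

\begin{theorem}\label{fields}
If a ball of $X$ carries a conformal vector field with non-constant factor, then $X$ is a Hilbert space.
\end{theorem}

\begin{proof}
We start with an estimate. Let $w$ be a conformal vector field on $B_{35r}$ with bounded derivative, whose factor $s$ is Lipschitz with constant $\ell$. We claim that
\begin{equation}\label{schauder}
 \|Dw(x)-Dw(y)\|\le C\ell\|x-y\|,\qquad x,y\in B_r,
\end{equation}
with an absolute constant $C$. By scaling assume $r=2$. Let $x\pm h\in B_6$, $h\ne0$. For $y,z\in B(x,10\|h\|)$ we have $w(y)-w(z)=L(y-z)$, where $L$ is the mean of $Dw$ over the segment $[y,z]$. Here $L\in\mathfrak c(X)$, $|\chi(L)-s(x)|\le10\ell\|h\|$, and ${\rm id}+tL=e^{tL}+O(t^2)$ uniformly in $y,z$. For small $t>0$ the mapping $e^{-ts(x)}({\rm id}+tw)$ is open, and Lemma \ref{mid} applies to it with $\delta=10t\ell\|h\|+O(t^2)$. Dividing by $t$ and letting $t\to0$ we get $\|\Delta_h^2w(x)\|\le500\ell\|h\|^2$. Now Lemma \ref{zyg} gives (\ref{schauder}).

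Let $v$ be the given field and $\sigma$ its factor. Fix a small vector $h\neq0$ with a norming functional $h^*$, and set $v_1(x)=\int_0^1v(x+th)\,dt$ on a slightly smaller ball. This is a conformal vector field. By (\ref{numrange}) its factor equals
\[
 \sigma_1(x)=\int_0^1\sigma(x+th)\,dt=\frac{h^*(v(x+h)-v(x))}{\|h\|}.
\]
So averaging in one direction has made the factor a $C^1$-function in all directions. If $h$ is small enough, $\sigma_1$ is not constant. Choose $x_0$ with $\varphi=D\sigma_1(x_0)\neq0$ and consider the conformal vector fields
\[
 w_t(x)=t^{-2}\bigl(v_1(x_0+tx)-v_1(x_0)-tDv_1(x_0)x\bigr),\qquad t>0.
\]
On any fixed ball they are defined and have bounded derivative for small $t$, and $w_t(0)=0$, $Dw_t(0)=0$. Their factors vanish at $0$ and have the derivatives $D\sigma_1(x_0+tx)$, which tend to $\varphi$ uniformly on bounded sets as $t\to0$. By (\ref{schauder}), applied to $w_t-w_{t'}$, the fields $w_t$ and their derivatives converge uniformly on bounded sets. The limit $w$ is a conformal vector field on $X$ with factor $\varphi$, and $Dw$ is bounded on bounded sets.

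For each $k\in X$ the field $w(\cdot+k)-w$ has constant factor. By (\ref{schauder}) its derivative is constant, i.e.~$Dw(x+k)-Dw(x)=Dw(k)$. Hence the continuous map $x\mapsto Dw(x)$ is linear. The bilinear map $\Gamma(h,k)=Dw(h)k$ is the second derivative of $w$, so it is symmetric, and Proposition \ref{quad} applies.
\end{proof}

\section{Conformal mappings on Banach spaces}

The openness required in the definition of a conformal mapping plays the role of surjectivity in the Mazur--Ulam theorem. Without it there is no restriction on the factor.

\begin{example}
Let $\lambda$ be any continuous function on a ball $G\subset X$ with $1\le\lambda\le2$, and let $d$ be the length metric on $G$ with line element $\lambda(x)\|dx\|$. The mapping $f:G\to l_\infty(G)$, $f(x)=d(x,\cdot)$, satisfies $\|f(y)-f(x)\|=d(x,y)$. So $\|f(y)-f(x)\|/\|y-x\|$ tends to $\lambda(x)$ as $y\to x$.
\end{example}

\begin{theorem}\label{main}
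Let $X$ be a Banach space which is not a Hilbert space, let $G\subseteq X$ be a domain, and let $f:G\to Y$ be a mapping. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $f$ is conformal and its factor is pointwise H\"older;
\item[(ii)] $f(x)=\lambda Ux+y_0$ for a number $\lambda>0$, a surjective real-linear isometry $U:X\to Y$ and a vector $y_0\in Y$.
\end{enumerate}
\end{theorem}

The inversion shows that the equivalence fails on every Hilbert space, so it characterizes the other Banach spaces. The proof magnifies $f$ near pairs of points at which a H\"older quotient of the factor is almost maximal. This device is familiar from elliptic regularity theory, cf.~L.~Simon \cite{Si}. An ultrapower takes the place of compactness.

\begin{proof}
Only (i)$\to$(ii) needs a proof. The function $u=\log\lambda$ is pointwise H\"older and, in particular, continuous.

First, we estimate second differences of $f$ near a point $p\in G$. Recall that a mapping on a convex set whose upper pointwise Lipschitz constant is everywhere at most $c$ is $c$-Lipschitz. Take a ball $\Omega$ about $p$ which $f$ maps homeomorphically onto an open set and on which $\lambda(p)/2\le\lambda\le2\lambda(p)$. The inverse mapping has the factor $1/(\lambda\circ f^{-1})$. For $x$ near $p$ and small $r$ the ball $B'=B(f(x),2\lambda(p)r)$ lies in $f(\Omega)$, and
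\[
 f(B(x,r))\subseteq B',\qquad f^{-1}(B')\subseteq B(x,4r)\subseteq\Omega.
\]
Hence on $B(x,r)$ the mapping $f$ changes distances by factors between the infimum and the supremum of $\lambda$ over $B(x,4r)$. Lemma \ref{mid}, applied to $f/\lambda(x)$, gives
\begin{equation}\label{second}
 \|\Delta_h^2f(x)\|\le50\,\lambda(x)\|h\|\sup_{y\in B(x,40\|h\|)}|u(y)-u(x)|
\end{equation}
for all $x$ in a neighborhood of $p$ and all $h\neq0$ in a neighborhood of $0$. If $u$ is locally constant, then $f$ is locally affine by (\ref{second}), and hence affine on $G$. Its linear part multiplies norms by $\lambda$ and is onto since $f$ is open. This is (ii).

So assume that the relatively closed set $F$ of all points of $G$ near which $u$ is not constant is non-empty. It is the union of the relatively closed sets
\[
 F_m=\{x\in F:\ |u(y)-u(x)|\le\|y-x\|^{1/m}\text{ for }y\in G\cap B(x,1/m)\}.
\]
By Baire's theorem there are $m$ and a ball in $G$ of diameter less than $1/m$, with center $p\in F$, whose intersection with $F$ lies in $F_m$. For $y,z$ in this ball either the segment $[y,z]$ misses $F$, and $u(y)=u(z)$, or it meets $F_m$, and $|u(y)-u(z)|\le2\|y-z\|^{1/m}$. So $u$ is H\"older continuous near $p$ with the exponent $\alpha=1/m$, but it is not constant in any neighborhood of $p$.

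Next, we choose the points and the scales. Let $R=250$. For large $n$ put $d(x)=1/n-\|x-p\|$ and
\[
 S=\sup\Bigl\{d(x)\frac{|u(x)-u(y)|}{\|x-y\|^\alpha}:\ x\in B(p,1/n),\ 0<\|x-y\|\le\frac{d(x)}{2R}\Bigr\}.
\]
Then $0<S<\infty$. Select an admissible pair $x_n,y_n$ with a value greater than $S/2$, and set $r_n=\|x_n-y_n\|$, $\delta_n=|u(x_n)-u(y_n)|$. Note that $0<\delta_n\to0$. On $B(x_n,Rr_n)$ we have $d\ge d(x_n)/2\ge Rr_n$. Therefore any two distinct points $z,z'$ of this ball at a distance of at most $r_n/2$ form an admissible pair, and
\[
 |u(z)-u(z')|\le4\delta_n(\|z-z'\|/r_n)^\alpha.
\]
Define on $B_R$
\[
 f_n(z)=\frac{f(x_n+r_nz)-f(x_n)}{r_n\lambda(x_n)},\qquad u_n(z)=u(x_n+r_nz)-u(x_n).
\]
The mapping $f_n$ is conformal with factor $e^{u_n}$. Cutting segments into $4R$ equal parts we see that
\begin{equation}\label{norm}
 |u_n(z)-u_n(z')|\le16R\,\delta_n\|z-z'\|^\alpha,\qquad z,z'\in B_R.
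\end{equation}
Moreover, $u_n(0)=0$ and $|u_n(z_n)|=\delta_n$ for the unit vector $z_n=(y_n-x_n)/r_n$.

If $z\pm h\in B_6$, then $B(z,40\|h\|)\subset B_R$. So (\ref{second}) and (\ref{norm}) give $\|\Delta_h^2f_n(z)\|\le C\delta_n\|h\|^{1+\alpha}$ for large $n$, with $C$ independent of $n$. By Lemma \ref{zyg} the mapping $f_n$ is differentiable on $B_2$, and
\begin{equation}\label{c1a}
 \|Df_n(z)-Df_n(z')\|\le C_\alpha C\delta_n\|z-z'\|^\alpha,\qquad z,z'\in B_2.
\end{equation}
Clearly, $\|Df_n(z)h\|=e^{u_n(z)}\|h\|$. The isometry $U_n=Df_n(0)$ is surjective. Indeed, for $y\in Y$ the local inverse gives points $h_t=f_n^{-1}(ty)=O(t)$, and $y=\lim_{t\to0}U_nh_t/t$ belongs to the closed range of $U_n$. Put
\[
 v_n=\delta_n^{-1}(U_n^{-1}f_n-{\rm id}):B_2\to X.
\]
Then $v_n(0)=0$, $Dv_n(0)=0$, and the derivatives $Dv_n$ are uniformly H\"older continuous by (\ref{c1a}).

Finally, let $Z$ be the ultrapower of $X$ along a free ultrafilter $\mathcal U$ on $\mathbb N$. Represent points $\xi$ of the ball $B_2$ of $Z$ by sequences $(\xi_n)$ in the ball $B_2$ of $X$. By the uniform estimates the formulas
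\[
 v(\xi)=(v_n(\xi_n))_{\mathcal U},\qquad \sigma(\xi)=\lim_{\mathcal U}u_n(\xi_n)/\delta_n
\]
define a $C^1$-mapping with $Dv(\xi)=(Dv_n(\xi_n))_{\mathcal U}$ and a real function. The latter is not constant, because $\sigma(0)=0$ and $|\sigma((z_n)_{\mathcal U})|=1$. The operator ${\rm id}+\delta_nDv_n(\xi_n)$ multiplies all norms by $e^{u_n(\xi_n)}$. For $t>0$ its power with the exponent $\lfloor t/\delta_n\rfloor$ differs from $e^{tDv_n(\xi_n)}$ by $O(\delta_n)$ in the operator norm. Consequently,
\[
 \|e^{tDv(\xi)}\eta\|=e^{t\sigma(\xi)}\|\eta\|,\qquad\eta\in Z,
\]
for $t>0$, and for $t<0$ by passing to inverses. So $v$ is a conformal vector field with the non-constant factor $\sigma$. By Theorem \ref{fields} the space $Z$, and with it $X$, is a Hilbert space. This contradiction completes the proof.
\end{proof}

The inverse function theorem is not available for mappings with discontinuous derivative. The next lemma allows us to treat such mappings without assuming that they are open or locally injective.

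\begin{lemma}\label{baire}
Let $f:G\to Y$ be differentiable, and let every $Df(x)$ be a linear similarity. If $f$ is not affine, then there is a point $p\in G$ such that $f$ is not affine in any neighborhood of $p$ and
\[
 \|Df(x)-Df(p)\|\le\tfrac1{10}\|Df(p)\|
\]
on a ball about $p$. On this ball $f$ is conformal with factor $\|Df(x)\|$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/350$ and $\lambda(x)=\|Df(x)\|$. The set $F$ of all points near which $f$ is not affine is non-empty and closed in $G$. It is the union of the sets $F_n$ of those $x\in F$ for which $B(x,1/n)\subseteq G$ and
\[
 \|f(y)-f(x)-Df(x)(y-x)\|\le\varepsilon\lambda(x)\|y-x\|,\qquad y\in B(x,1/n).
\]
By Baire's theorem there are $n$, $p\in F_n$ and $0<\rho\le1/(2n)$ such that $F_n\cap\Omega$ is dense in $F\cap\Omega$, where $\Omega=B(p,\rho)$. Let $x\in F_n\cap\Omega$. Expanding $f(x+k)-f(x)$, $\|k\|=\rho$, once at $x$ and once at $p$, we get
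\[
 \|Df(x)-Df(p)\|\le\varepsilon\lambda(x)+3\varepsilon\lambda(p).
\]
In particular, $\lambda(x)\le2\lambda(p)$. So $w(y)=f(y)-Df(p)y$ satisfies
\[
 \|w(y)-w(x)\|\le7\varepsilon\lambda(p)\|y-x\|,\qquad y\in\Omega.
\]
By continuity this holds for all $x\in F\cap\Omega$, and $\|Dw\|\le7\varepsilon\lambda(p)$ on $F\cap\Omega$.

Now let $y\in B(p,\rho/3)\setminus F$ and $t={\rm dist}(y,F)$. Then $w$ is affine on $B(y,t)\subset\Omega$, and there is $x\in F\cap\Omega$ with $\|x-y\|<2t$. Comparing $w(y+k)$ and $w(y)$ with $w(x)$ we obtain $\|Dw(y)k\|\le35\varepsilon\lambda(p)t$ for $\|k\|<t$. This proves the estimate on $B(p,\rho/3)$. There $Df(p)^{-1}f$ differs from the identity by a strict contraction, so it is a homeomorphism onto an open set.
\end{proof}

Recall that $x$ is James--Birkhoff orthogonal to $y$ if $\|x+ty\|\ge\|x\|$ for all real $t$. Koldobsky's theorem \cite{Ko} states that a linear map of real Banach spaces which preserves this relation is a multiple of an isometry. Here is its non-linear counterpart.

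\begin{corollary}
Suppose that $X$ is not a Hilbert space. Let $f:G\to Y$ be a differentiable mapping whose derivatives are bijective and preserve James--Birkhoff orthogonality. If $x\mapsto\|Df(x)\|$ is pointwise H\"older, then $f$ is an affine similarity. This applies, in particular, if $f$ is twice differentiable or of class $C^{1,\alpha}$ for some $\alpha>0$.
\end{corollary}

\begin{proof}
By Koldobsky's theorem every $Df(x)$ is a linear similarity. If $f$ were not affine, its restriction to the ball provided by Lemma \ref{baire} would contradict Theorem \ref{main}.
\end{proof}

\begin{problem}
Does Theorem \ref{main} remain true without the H\"older condition? For arbitrary Banach spaces we do not know the answer even for $C^1$-mappings.
\end{problem}

\section{$C^*$-conformal and conformal mappings on Hilbert $C^*$-modules}

Let $\mathcal M$ and $\mathcal N$ be Hilbert modules over a $C^*$-algebra $A$. Following \cite{FMP}, we consider the two conditions
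\begin{equation}\label{angles}
 \frac{\langle Th,Tk\rangle}{\|Th\|\|Tk\|}=\frac{\langle h,k\rangle}{\|h\|\|k\|},
 \qquad
 \frac{\|\langle Th,Tk\rangle\|}{\|Th\|\|Tk\|}=\frac{\|\langle h,k\rangle\|}{\|h\|\|k\|}
\end{equation}
for all non-zero $h,k\in\mathcal M$. They define $C^*$-conformal and conformal module maps $T$, respectively, and the first implies the second. We impose them on the derivatives of a non-linear mapping, which are only assumed to be real-linear. Mere preservation of the $A$-valued orthogonality would be too weak for our purpose.

\begin{example}
Let $\mathcal M=A=C([0,1])$ and $f(x)=e^x$. The derivative $Df(x)$ is the multiplication by $e^x$, a bijective orthogonality-preserving module map. Nevertheless, $f$ is not affine.
\end{example}

\begin{theorem}\label{modules}
Suppose that $\mathcal M$ is not a Hilbert space as a Banach space. Let $G\subseteq\mathcal M$ be a domain and let $f:G\to\mathcal N$ be a differentiable mapping with bijective derivatives. The following conditions are equivalent:
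\begin{enumerate}
\item[(i)] every $T=Df(x)$ satisfies the second identity in {\rm(\ref{angles})};
\item[(ii)] every $Df(x)$ is a linear similarity;
\item[(iii)] $f(x)=\lambda Ux+y_0$ for a number $\lambda>0$, a surjective real-linear isometry $U:\mathcal M\to\mathcal N$ and a vector $y_0\in\mathcal N$;
\end{enumerate}
provided that in {\rm(ii)} and {\rm(iii)} the isometries are required to preserve $\|\langle h,k\rangle\|$. Without this requirement {\rm(ii)} and {\rm(iii)} are still equivalent to each other. If every $Df(x)$ satisfies the first identity in {\rm(\ref{angles})}, then {\rm(iii)} holds with a unitary module operator $U$.
\end{theorem}

For bijective bounded module maps $f$ this is the description obtained in \cite[\S2]{FMP}. The theorem covers every $C^*$-algebra of dimension greater than one, and no continuity of $Df$ or of $\|Df\|$ is assumed. The step from real to complex linearity in the proof is a special case of a result of T.~Dang \cite{Da}, for which we give a direct argument.

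\begin{proof}
First, let $T$ be an injective bounded real-linear map satisfying the second identity in (\ref{angles}). The algebra of compact module operators on $\mathcal M$ has dimension greater than one, since otherwise the inner product with values in it would make $\mathcal M$ a Hilbert space. So it contains two non-zero positive elements with zero product, and their ranges contain non-zero vectors $y,w$ with $\langle y,w\rangle=0$. Then $\langle Ty,Tw\rangle=0$. Put $\rho(h)=\|Th\|/\|h\|$. If $\langle y,h\rangle\ne0$, the identity for the pairs $(y,h)$ and $(y,h+tw)$ gives $\rho(h+tw)=\rho(h)$ for all real $t$. Letting $t\to\infty$ we get $\rho(h)=\rho(w)$. Such vectors $h$ are dense, so $T$ is a positive multiple of an isometry.

For a positive multiple of an isometry $U$, the second identity says exactly that $U$ preserves $\|\langle h,k\rangle\|$. The first one says that $U$ preserves the inner product, and a surjection with this property is a unitary module operator. It remains to prove (ii)$\to$(iii) for arbitrary isometries.

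Realize $\mathcal M$ as the corner $q_1Dq_2$ of its linking algebra $D$, where $q_1,q_2$ are complementary projections of the multiplier algebra of $D$. Then $\mathcal M^{**}=q_1D^{**}q_2$. Let $\pi$ be an irreducible representation of $D$ with $\pi(\mathcal M)\neq0$, and let $K_\pi$, $H_\pi$ be the ranges of $\pi(q_1)$, $\pi(q_2)$. Multiplication by the central support of $\pi$ is an $M$-projection $P$ on $\mathcal M^{**}$, that is, $\|x\|=\max\{\|Px\|,\|x-Px\|\}$. The normal extension of $\pi$ identifies the range of $P$ with the space $\mathcal L(H_\pi,K_\pi)$ of all bounded operators.

Let $U$ be a surjective real-linear isometry of $\mathcal M$ with $\|U-{\rm id}\|\le1/5$. Then $U^{**}P(U^{**})^{-1}$ is an $M$-projection of the real space $\mathcal M^{**}$ at a distance of at most $2/5$ from $P$. Any two $M$-projections commute by \cite[Thm.~I.1.10]{HWW}, and distinct commuting projections have a distance of at least one. So $U^{**}$ commutes with $P$, and
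\begin{equation}\label{fibre}
 \pi(Uh)=U_\pi\pi(h),\qquad h\in\mathcal M,
\end{equation}
for a surjective w*-continuous real-linear isometry $U_\pi$ of $\mathcal L(H_\pi,K_\pi)$ with $\|U_\pi-{\rm id}\|\le1/5$.

We claim that $U_\pi$ is complex-linear if both $H_\pi$ and $K_\pi$ have dimension at least two. Its preadjoint $V$ is a surjective real-linear isometry of the trace class operators. It permutes the extreme points of the unit ball, and hence the operators of rank one. The sum of two rank-one operators has rank at most one only if they have the same range or the same kernel. So a maximal real subspace of operators of rank at most one is obtained by prescribing either a one-dimensional range or a kernel of codimension one. The non-zero intersections of two distinct subspaces of this kind are precisely the lines $\mathbb Cs$ with $s$ of rank one. Therefore $V$ maps each such line isometrically onto another one, and $V(is)=\pm iV(s)$. Since $\|V(is)-iV(s)\|\le\frac25\|s\|$, the sign is positive. The rank-one operators span a dense subspace, so the claim follows.

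Now suppose that (ii) holds and that $f$ is not affine. Take a point $p$ and a ball $\Omega$ about it as in Lemma \ref{baire}, and set $g=Df(p)^{-1}f:\Omega\to\mathcal M$. This mapping is conformal, and $Dg(x)=\mu(x)U_x$ with $\mu(x)>0$ and surjective isometries $U_x$. From $\|Dg(x)-{\rm id}\|\le1/10$ we get $|\mu(x)-1|\le1/10$ and $\|U_x-{\rm id}\|\le1/5$. By (\ref{fibre}),
\begin{equation}\label{mu}
 \|D(\pi\circ g)(x)h\|=\mu(x)\|\pi(h)\|
\end{equation}
for every $\pi$ as above. We distinguish two cases.

Assume that $H_\pi$ and $K_\pi$ have dimension at least two for some $\pi$. Then all derivatives of $\pi\circ g$ are complex-linear. So $\pi\circ g$ is holomorphic, and hence smooth. By (\ref{mu}) the factor $\mu$ is locally Lipschitz.

Otherwise every $\mathcal L(H_\pi,K_\pi)$ is a Hilbert space. As $\|h\|=\sup_\pi\|\pi(h)\|$ and $\mathcal M$ is not a Hilbert space, there are two inequivalent irreducible representations $\pi_1,\pi_2$ which do not vanish on $\mathcal M$. The space $(\pi_1\oplus\pi_2)(\mathcal M)$ is norm-closed, being a corner of a $C^*$-algebra. It is w*-dense in the reflexive space $\mathcal L(H_{\pi_1},K_{\pi_1})\oplus\mathcal L(H_{\pi_2},K_{\pi_2})$, so it coincides with that space. Hence $\mathcal M=\mathcal M_1+\mathcal M_2$ for $\mathcal M_j=\mathcal M\cap\ker\pi_j$. By (\ref{mu}) we have $\pi_jg(x+k)=\pi_jg(x)$ whenever $k\in\mathcal M_j$ and $x,x+k\in\Omega$. Differentiating in $x$ and using (\ref{mu}) again we obtain $\mu(x+k)=\mu(x)$. By the open mapping theorem every small vector is a sum of small vectors from $\mathcal M_1$ and $\mathcal M_2$. So $\mu$ is locally constant.

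In both cases Theorem \ref{main} shows that $g$, and therefore $f$, is affine on $\Omega$. This contradicts the choice of $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A.~Blanco, A.~Turn\v{s}ek, On maps that preserve orthogonality in normed spaces, Proc. Roy. Soc. Edinburgh Sect. A 136 (2006), 709--716.

\bibitem{BL} D.~P.~Blecher, C.~Le Merdy, \emph{Operator Algebras and Their Modules}, Oxford University Press, 2004.

\bibitem{Da} T.~Dang, Real isometries between $JB^*$-triples, Proc. Amer. Math. Soc. 114 (1992), 971--980.

\bibitem{FMP} M.~Frank, A.~S.~Mishchenko, A.~A.~Pavlov, Orthogonality-preserving, $C^*$-conformal and conformal module mappings on Hilbert $C^*$-modules, J. Funct. Anal. 260 (2011), 327--339.

\bibitem{Ge} J.~Gevirtz, Injectivity in Banach spaces and the Mazur--Ulam theorem on isometries, Trans. Amer. Math. Soc. 274 (1982), 307--318.

\bibitem{HWW} P.~Harmand, D.~Werner, W.~Werner, \emph{$M$-Ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

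\bibitem{He} S.~Heinrich, Ultraproducts in Banach space theory, J. Reine Angew. Math. 313 (1980), 72--104.

\bibitem{Jo} F.~John, On quasi-isometric mappings. I, Comm. Pure Appl. Math. 21 (1968), 77--110.

\bibitem{Ko} A.~Koldobsky, Operators preserving orthogonality are isometries, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 835--837.

\bibitem{LNW} C.-W.~Leung, C.-K.~Ng, N.-C.~Wong, Linear orthogonality preservers of Hilbert $C^*$-modules, J. Operator Theory 71 (2014), 571--584.

\bibitem{MRTZ} V.~S.~Matveev, H.-B.~Rademacher, M.~Troyanov, A.~Zeghib, Finsler conformal Lichnerowicz--Obata conjecture, Ann. Inst. Fourier 59 (2009), 937--949.

\bibitem{MT} V.~S.~Matveev, M.~Troyanov, The Binet--Legendre metric in Finsler geometry, Geom. Topol. 16 (2012), 2135--2170.

\bibitem{Ne} R.~Nevanlinna, On differentiable mappings, in: \emph{Analytic Functions}, Princeton University Press, 1960, 3--9.

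\bibitem{Si} L.~Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Va} J.~V\"ais\"al\"a, A proof of the Mazur--Ulam theorem, Amer. Math. Monthly 110 (2003), 633--635.

\bibitem{Ve} I.~A.~Vestfrid, Affine properties and injectivity of quasi-isometries, Israel J. Math. 141 (2004), 185--210.

\end{thebibliography}

\end{document}
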